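\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[centering]{geometry}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\muH}{\mu^{\gamma}_{\mathrm{H}}}

\title[The boundary Seiberg bound via a quadratic variation]{Moment bounds for Gaussian multiplicative chaos near a boundary via a quadratic variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Huang's extended Seiberg bound for boundary Liouville theory: near the boundary, the bulk Gaussian multiplicative chaos of a Neumann field has a finite moment of order $p$ exactly when $p<2/\gamma^2$. We show that the positive moments of the bulk mass are comparable to those of the quadratic variation of a one-dimensional chaos martingale. The Burkholder--Davis--Gundy inequality then gives both directions, including the critical exponent, for all $\gamma\in(0,2)$ at once.
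\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

A Gaussian multiplicative chaos with parameter $\gamma<\sqrt{2d}$ in dimension $d$ has finite moments precisely below the order $2d/\gamma^2$. This criterion is due to Kahane~\cite{Kah}, and its prototype for cascades to Kahane and Peyri\`ere~\cite{KP}. In the probabilistic construction of Liouville conformal field theory~\cite{DKRV}, correlation functions are moments of chaos measures. The conditions under which these moments are finite are called the extended Seiberg bounds.

On a surface with boundary, the construction of Huang, Rhodes and Vargas~\cite{HRV} uses a field with Neumann covariance, and integrates its chaos against a density that blows up along the whole boundary. The threshold then drops from $4/\gamma^2$ to $2/\gamma^2$, so that the total mass has infinite mean for $\gamma\geq\sqrt2$. This threshold was predicted in~\cite{HRV} and established in full by Huang~\cite{Hua23}. The purpose of this note is to prove it more simply.

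\subsection{Earlier proofs and related methods}

The proof in~\cite{Hua23} distinguishes two regimes, each with one difficult direction. For $\gamma<\sqrt2$, finiteness is proved by induction on the integer part of $p$. The cross moments of adjacent boxes are controlled there by Gaussian decorrelation inequalities and a box-moving argument, the Sokoban lemma. For $\gamma>\sqrt2$, the proof of explosion adds to these tools a lemma that rules out exponential decay across horizontal layers, and a recursion with a scale-dependent cutoff at the critical exponent.

Two later works contain finer results. In~\cite{Hua25}, the finiteness statement is extended to quotients of bulk and boundary masses, by repeated Girsanov localization at the boundary. Building on this, Huang and Liu~\cite{HL} obtain the tail asymptotics of the bulk mass for the exact scaling kernel. Two informal observations in these papers are close to our argument: the boundary mass behaves like the square root of the bulk mass when both are large~\cite{Hua25}, and the Dirichlet part of the field should not be responsible for the tail~\cite{HL}.

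We make the square root precise by comparing the bulk mass with a quadratic variation. To our knowledge this comparison is new, but it has several relatives. Square functions are a standard tool for branching random walks and cascades, see for instance~\cite{IP,HQW}. A chaos with doubled parameter appears in the bracket of the chaos martingale in Lacoin's work on complex chaos~\cite{Lac}. In the mating of trees~\cite{DMS}, quantum area is the clock of a boundary length process, in a quite different filtration. We use no result from these papers.

\subsection{Main result}

Let $\mathbb{H}$ be the upper half-plane and $\Omega\subset\mathbb{C}$ a bounded open set containing the origin. A centered Gaussian field $X$ on $\Omega\cap\mathbb{H}$ is \emph{boundary log-correlated} if
\begin{equation}\label{eq:Neumann}
    \E[X(z)X(w)]=-\ln|z-w|-\ln|z-\overline{w}|+g(z,w)
\end{equation}
with $g$ bounded. Let $\mu^\gamma$ be the chaos of $X$ in the open half-plane, normalized so that its mean is Lebesgue measure, and set
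\begin{equation*}
    \muH(dz)=\operatorname{Im}(z)^{-\gamma^2/2}\,\mu^\gamma(dz).
\end{equation*}
A \emph{Carleson cube} is a square $[a,b]\times[0,b-a]$ with $a<b$.

\begin{theo}[{Extended Seiberg bound at the boundary, \cite[Theorem~1]{Hua23}}]\label{th:Main}
Let $X$ be boundary log-correlated, let $\gamma\in(0,2)$ and $p\in\mathbb{R}$, and let $Q\subset\Omega$ be a Carleson cube. Then
\begin{equation*}
    0<\E\left[\muH(Q)^p\right]<\infty\qquad\text{if and only if}\qquad p<\frac{2}{\gamma^2}.
\end{equation*}
\end{theo}

\begin{rema}[Quoted results]
Besides textbook martingale theory, we quote the construction of subcritical chaos, Kahane's convexity inequality and, for $p<0$ only, the existence of negative moments away from the boundary. All three are also quoted in~\cite{Hua23}. We do not assume Kahane's criterion for positive moments.
\end{rema}

\section{Mathematical background}

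The change of variables $z\mapsto a+(b-a)z$ adds a constant to $g$ and multiplies the mass by a constant. The edges of the cube almost surely carry no mass. We therefore take $Q=(0,1)^2$ from now on, and write $z=x+iy$.

Constants $c,C>0$ and bounds $O(1)$ are deterministic, and depend only on $\gamma$, on $\|g\|_\infty$ and on the order of the moment considered. For $u,v\in[0,\infty]$, we write $u\asymp v$ if $cv\leq u\leq Cv$.

\subsection{Gaussian multiplicative chaos measures}\label{sec:GMC}

Put $\sigma(dz)=y^{-\gamma^2/2}\,dx\,dy$. For a piecewise continuous centered Gaussian field $Y$ on $Q$, define
\begin{equation*}
    M_Y(dz)=e^{\gamma Y(z)-\frac{\gamma^2}{2}\E[Y(z)^2]}\,\sigma(dz).
\end{equation*}
If instead $Y$ is log-correlated, meaning that its covariance is $-\ln|z-w|$ plus a locally bounded correction, then $M_Y$ is defined through the mollified fields $Y_\epsilon$. In both cases $\E[M_Y]=\sigma$ and
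\begin{equation}\label{eq:L1}
    M_{Y_\epsilon}(R)\xrightarrow[\epsilon\to0]{}M_Y(R)\quad\text{in }L^1,\qquad\text{for every compact rectangle }R\subset Q.
\end{equation}
In the log-correlated case, this is the construction of subcritical chaos~\cite{Kah,Sha,Ber}. If moreover the correction is continuous, then $M_Y(R)$ has finite moments of every negative order~\cite[Theorem~2.12]{RV}. In this notation, $\muH=M_X$.

We need two routine lemmas, whose short proofs are given in Appendix~\ref{app}.

\begin{lemm}[Bounded changes of covariance]\label{lem:Kahane}
Let $Y,Y'$ be fields as above whose covariances differ by $O(1)$ almost everywhere on $Q\times Q$. Then $\E[M_Y(R)^p]\asymp\E[M_{Y'}(R)^p]$ for every $p\in\mathbb{R}$, uniformly over compact rectangles $R\subset Q$. For $p>0$, the same holds with $Q$ in place of $R$.
\end{lemm}

Let $D$ be the Dirichlet Gaussian free field on $\mathbb{H}$, with covariance
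\begin{equation}\label{eq:Dirichlet}
    \E[D(z)D(w)]=-\ln|z-w|+\ln|z-\overline{w}|.
\end{equation}

\begin{lemm}[A crude interior bound]\label{lem:Interior}
Let $B\subset Q$ be a rectangle at positive distance from $\mathbb{R}$. Then $0<\E[M_D(B)^p]<\infty$ for $0<p\leq2/\gamma^2$.
\end{lemm}

\subsection{The Burkholder--Davis--Gundy inequality}

For every continuous martingale $Z$, every $q>0$ and every $T\in[0,\infty]$,
\begin{equation}\label{eq:BDG}
    \E\Big[\sup_{0\leq t\leq T}|Z_t-Z_0|^q\Big]\asymp\E\big[\langle Z\rangle_T^{q/2}\big],
\end{equation}
with constants depending only on $q$, see~\cite[Chapter~IV, \S4]{RY}.

\subsection{An exact scaling field and its martingale}

We use the cone construction of Barral--Mandelbrot~\cite{BM02} and Bacry--Muzy~\cite{BM03}. Let $W$ be a white noise on $\mathbb{H}$ with intensity $2v^{-2}\,du\,dv$, independent of $D$. For $z\in[0,1]\times(0,1]$, set
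\begin{equation*}
    h(z)=W\left(\left\{u+iv~;~v\geq y,\ |u-x|\leq\tfrac12\min(v,1)\right\}\right).
\end{equation*}
For $w=x'+iy'$ and $r=\max(y,y',|x-x'|)$, we have
\begin{equation}\label{eq:Cone}
    \E[h(z)h(w)]=2\int_r^\infty\frac{\min(v,1)-|x-x'|}{v^2}\,dv=-2\ln r+2\left(1-\frac{|x-x'|}{r}\right).
\end{equation}
This kernel is locally Lipschitz, so we may take $h$ continuous. Since $r\leq|z-\overline{w}|\leq\sqrt5\,r$,
\begin{equation}\label{eq:Covh}
    \E[h(z)h(w)]=-2\ln|z-\overline{w}|+O(1).
\end{equation}

Now exponentiate $h$ with the parameter $\gamma/2$ instead of $\gamma$, and use $t=\ln(1/y)$ as time:
\begin{equation*}
    \rho(z)=e^{\frac{\gamma}{2}h(z)-\frac{\gamma^2}{8}\E[h(z)^2]}=(y/e)^{\gamma^2/4}\,e^{\frac{\gamma}{2}h(z)},
\end{equation*}
\begin{equation*}
    \rho_t(x)=\rho(x+ie^{-t}),\qquad Z_t=\int_0^1\rho_t(x)\,dx.
\end{equation*}
Consider the filtration generated by $W$ on $\{v\geq e^{-t}\}$. The processes $t\mapsto h(x+ie^{-t})$ are continuous martingales with independent increments, and their mutual brackets have density $2(1-e^t|x-x'|)_+$. Hence $Z$ is a positive continuous martingale with mean one, and each $Z_t$ has all positive moments. Applying It\^o's formula to $\rho_t(x)\rho_t(x')$ and integrating in $x,x'$ gives
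\begin{equation}\label{eq:Bracket}
    \frac{d\langle Z\rangle_t}{dt}=\frac{\gamma^2}{2}\int_0^1\!\!\int_0^1\big(1-e^t|x-x'|\big)_+\,\rho_t(x)\rho_t(x')\,dx\,dx'.
\end{equation}

\section{Setup and strategy}

\subsection{Setup and heuristics for the threshold}

Up to a null set, $Q$ is the disjoint union of the Whitney boxes
\begin{equation*}
    B=I\times(2\ell,4\ell),\qquad I\subset(0,1)\text{ a dyadic interval of length }\ell\leq\tfrac14.
\end{equation*}
Let $h_B$ be the average of $h$ over $B$ for Lebesgue measure, and let $\hat h$ be the field equal to $h_B$ on each $B$. If $z\in B$ and $w\in Q$, then $\operatorname{diam}B\leq2\operatorname{Im}(z)\leq2|z-\overline{w}|$. So moving $z$ within its box changes $|z-\overline{w}|$ by a factor at most $3$, and likewise for $w$. Averaging~\eqref{eq:Covh} therefore gives
\begin{equation}\label{eq:Covhat}
    \E[\hat h(z)\hat h(w)]=-2\ln|z-\overline{w}|+O(1).
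\end{equation}
In particular $\E[h_B^2]=-2\ln\ell+O(1)$. Since $\sigma(B)\asymp\ell^{2-\gamma^2/2}$, the definitions give
\begin{equation}\label{eq:Masses}
    M_{\hat h}(B)\asymp\ell^{2+\gamma^2/2}e^{\gamma h_B},\qquad M_h(dz)=e^{-\gamma^2/2}\,\rho(z)^2\,dx\,dy.
\end{equation}

The second formula explains the threshold. The weight $y^{-\gamma^2/2}$ is exactly the one that makes the bulk density proportional to the square of $\rho$, and the bracket~\eqref{eq:Bracket} is a smoothed integral of that square. We thus expect the moment of order $p$ of the bulk mass to behave like the moment of order $2p$ of $Z$, whose threshold is $4/\gamma^2$. This last exponent exceeds one for every $\gamma<2$, which is why the value $\gamma=\sqrt2$ plays no special role.

\subsection{Structure of the proof}

Section~\ref{sec:Reduction} replaces $X$ by $\hat h$. Section~\ref{sec:Sandwich} shows that $\langle Z\rangle_\infty$ lies between constant multiples of $M_{\hat h}(Q)$ and $M_h(Q)$, which have comparable moments by Lemma~\ref{lem:Kahane}. Section~\ref{sec:Martingale} determines the moments of $Z$, and Section~\ref{sec:Conclusion} combines the three statements.

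\section{Proof of the main theorem}

\subsection{Removing the Dirichlet part}\label{sec:Reduction}

\begin{prop}[Reduction to a field constant on boxes]\label{prop:Reduction}
For $0<p\leq2/\gamma^2$,
\begin{equation*}
    \E[\muH(Q)^p]\asymp\E[M_{\hat h}(Q)^p].
\end{equation*}
\end{prop}

\begin{proof}
By~\eqref{eq:Neumann}, \eqref{eq:Dirichlet} and~\eqref{eq:Covhat}, the covariances of $X$ and $\hat h+D$ differ by $O(1)$. By Lemma~\ref{lem:Kahane}, we may replace $\muH(Q)$ by
\begin{equation*}
    M_{\hat h+D}(Q)=\sum_Ba_BU_B,\qquad\text{where }a_B=M_{\hat h}(B),\quad U_B=\frac{M_D(B)}{\sigma(B)}.
\end{equation*}
Any two Whitney boxes are related by a map $z\mapsto s+\lambda z$ with $s\in\mathbb{R}$ and $\lambda>0$. Such a map preserves~\eqref{eq:Dirichlet} and multiplies $\sigma$ by a constant. So the $U_B$ all have the law of a single variable $U$. It has mean one, and $0<\E[U^p]<\infty$ by Lemma~\ref{lem:Interior}.

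Restrict the sums to a finite family of boxes, and put $a=\sum a_B$ and $V=\sum(a_B/a)U_B$. The family $(U_B)$ is independent of $h$. For $p\geq1$, two applications of Jensen's inequality give
\begin{equation*}
    1=\E[V\mid h]^p\leq\E[V^p\mid h]\leq\sum_B\frac{a_B}{a}\,\E[U_B^p]=\E[U^p].
\end{equation*}
For $p<1$, both inequalities are reversed. In either case $\E[(aV)^p]\asymp\E[a^p]$, uniformly in the finite family. We conclude by monotone convergence.
\end{proof}

Only the law of each single $U_B$ was used, so the correlations between adjacent boxes never have to be estimated.

\subsection{The bulk mass as a quadratic variation}\label{sec:Sandwich}

\begin{prop}[Two-sided bound on the bracket]\label{prop:Sandwich}
Almost surely,
\begin{equation*}
    c\,M_{\hat h}(Q)\leq\langle Z\rangle_\infty\leq C\,M_h(Q).
\end{equation*}
\end{prop}

\begin{proof}
Substituting $y=e^{-t}$ in~\eqref{eq:Bracket}, we get
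\begin{equation*}
    \langle Z\rangle_\infty=\frac{\gamma^2}{2}\int_{(0,1)^3}k_y(x-x')\,\rho(x+iy)\rho(x'+iy)\,dx\,dx'\,dy,
\end{equation*}
where $k_y(u)=y^{-1}(1-|u|/y)_+$ is an even probability density. Bounding the product of the two factors $\rho$ by half the sum of their squares gives $\langle Z\rangle_\infty\leq\frac{\gamma^2}{2}\int_Q\rho^2\,dx\,dy$. By~\eqref{eq:Masses}, this is the upper bound.

For the lower bound, keep only the disjoint sets $I\times I\times(2\ell,4\ell)$, one for each Whitney box $B$. Such a set has volume $2\ell^3$, and on it $k_y(x-x')\geq1/(8\ell)$. The integrand there is thus at least
\begin{equation*}
    c\,\ell^{-1+\gamma^2/2}\exp\left(\tfrac{\gamma}{2}h(x+iy)+\tfrac{\gamma}{2}h(x'+iy)\right).
\end{equation*}
The argument of the exponential has average $\gamma h_B$ over the set. By Jensen's inequality,
\begin{equation*}
    \langle Z\rangle_\infty\geq c\sum_B\ell^{2+\gamma^2/2}e^{\gamma h_B},
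\end{equation*}
and~\eqref{eq:Masses} gives the lower bound.
\end{proof}

\subsection{Moments of the boundary martingale}\label{sec:Martingale}

Write $Z_T^*=\sup_{t\leq T}Z_t$ and $Z^*=\sup_{t\geq0}Z_t$. The next statement is Kahane's criterion in dimension one~\cite{Kah}. We derive the finiteness part from~\eqref{eq:Bracket}. The explosion part is the superadditivity argument of Kahane and Peyri\`ere~\cite{KP}.

\begin{prop}[One-dimensional threshold]\label{prop:OneDim}
For $q>0$, we have $\E[(Z^*)^q]<\infty$ if and only if $q<4/\gamma^2$.
\end{prop}

\begin{proof}
Since $4/\gamma^2>1$, it suffices to treat $1<q<4/\gamma^2$ and $q=4/\gamma^2$.

\medskip

$\bullet$ \textbf{Finiteness for $1<q<4/\gamma^2$.} Cut $[0,1]$ at the multiples of $e^{-t}$ into intervals $J$, and let $m_t=\max_J\int_J\rho_t$. Bounding the maximum by a sum and using H\"older's inequality,
\begin{equation*}
    \E[m_t^q]\leq\sum_J\E\Big[\Big(\int_J\rho_t\Big)^q\Big]\leq e^{-(q-1)t}\int_0^1\E[\rho_t(x)^q]\,dx=Ce^{-(q-1)(1-\gamma^2q/4)t}.
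\end{equation*}
By Minkowski's inequality, $A=\int_0^\infty m_t\,dt$ belongs to $L^q$. For fixed $x$, the integral over $x'$ in~\eqref{eq:Bracket} involves at most three intervals $J$. Hence $d\langle Z\rangle_t\leq CZ_tm_t\,dt$, and $\langle Z\rangle_T\leq CZ_T^*A$. By~\eqref{eq:BDG} and the Cauchy--Schwarz inequality,
\begin{equation*}
    \|Z_T^*\|_q\leq\|Z_0\|_q+C\,\|Z_T^*\|_q^{1/2}\,\|A\|_q^{1/2}.
\end{equation*}
For $T<\infty$, the left side is finite by Doob's inequality. It is therefore bounded uniformly in $T$, and $Z^*\in L^q$.

\medskip

$\bullet$ \textbf{Explosion for $q=4/\gamma^2$.} Suppose that $Z^*\in L^q$. Then $Z_\infty=\lim_tZ_t$ lies in $L^q$ and has mean one. Write $Z_\infty=Z^{\mathrm L}+Z^{\mathrm R}$, where the two terms are the limits of the positive martingales $\int_0^{1/2}\rho_t$ and $\int_{1/2}^1\rho_t$.

By~\eqref{eq:Cone}, each of the fields $z\mapsto h(z/2)$ and $z\mapsto h((1+z)/2)$ has the law of $h+N$, where $N$ is an independent centered Gaussian variable of variance $2\ln2$. So each of $Z^{\mathrm L}$ and $Z^{\mathrm R}$ has the law of $\frac12\Lambda Z_\infty$, where
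\begin{equation*}
    \Lambda=e^{\frac{\gamma}{2}N-\frac{\gamma^2}{8}\E[N^2]},\qquad\E[\Lambda^q]=2^{\gamma^2q(q-1)/4}=2^{q-1}.
\end{equation*}
It follows that
\begin{equation*}
    \E[(Z^{\mathrm L})^q]+\E[(Z^{\mathrm R})^q]=\E[Z_\infty^q]=\E[(Z^{\mathrm L}+Z^{\mathrm R})^q]<\infty.
\end{equation*}
Since $(u+v)^q>u^q+v^q$ for $u,v>0$, this forces $Z^{\mathrm L}Z^{\mathrm R}=0$ almost surely. Then
\begin{equation*}
    \Prob[Z_\infty>0]=\Prob[Z^{\mathrm L}>0]+\Prob[Z^{\mathrm R}>0]=2\,\Prob[Z_\infty>0].
\end{equation*}
Thus $Z_\infty=0$ almost surely, which contradicts $\E[Z_\infty]=1$.
\end{proof}

\subsection{Conclusion}\label{sec:Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:Main}]
Let $0<p\leq2/\gamma^2$. By~\eqref{eq:Covh}, \eqref{eq:Covhat} and Lemma~\ref{lem:Kahane}, we have $\E[M_h(Q)^p]\asymp\E[M_{\hat h}(Q)^p]$. Proposition~\ref{prop:Reduction}, Proposition~\ref{prop:Sandwich} and~\eqref{eq:BDG} now give, in this order,
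\begin{equation*}
    \E[\muH(Q)^p]\asymp\E[M_{\hat h}(Q)^p]\asymp\E[\langle Z\rangle_\infty^p]\asymp\E\Big[\sup_{t\geq0}|Z_t-Z_0|^{2p}\Big].
\end{equation*}
The second term is positive. Since $Z_0$ has all positive moments, Proposition~\ref{prop:OneDim} shows that the last term is finite if and only if $2p<4/\gamma^2$. In particular the moment of order $2/\gamma^2$ of $\muH(Q)$ is infinite, and so are all higher ones.

It remains to treat $p\leq0$. We have just seen that $\muH(Q)<\infty$ almost surely, so the moment is positive. For a compact rectangle $R\subset Q$, Lemma~\ref{lem:Kahane} gives
\begin{equation*}
    \E[\muH(Q)^p]\leq\E[M_X(R)^p]\leq C\,\E[M_{h+D}(R)^p].
\end{equation*}
The field $h+D$ is log-correlated with a continuous correction, so the right side is finite by the negative moment bound recalled in Section~\ref{sec:GMC}.
\end{proof}

\appendix

\section{Two standard estimates}\label{app}

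We use Kahane's convexity inequality in the following form~\cite{Kah}, \cite[Theorem~2.1]{RV}. Let $Y,Y'$ be continuous centered Gaussian fields on a compact rectangle $R\subset Q$, with $\E[Y(z)Y(w)]\leq\E[Y'(z)Y'(w)]$ for all $z,w\in R$. Then $\E[F(M_Y(R))]\leq\E[F(M_{Y'}(R))]$ for every convex Lipschitz function $F$ on $[0,\infty)$.

\begin{proof}[Proof of Lemma~\ref{lem:Kahane}]
Suppose that the covariances differ by at most $\kappa$. The same is then true after mollification. Let $N$ be an independent centered Gaussian variable of variance $\kappa$, and put $\Lambda=e^{\gamma N-\gamma^2\kappa/2}$. Apply Kahane's inequality to $Y_\epsilon$ and $Y'_\epsilon+N$, and let $\epsilon\to0$ using~\eqref{eq:L1}. This gives
\begin{equation*}
    \E[F(M_Y(R))]\leq\E[F(\Lambda M_{Y'}(R))]
\end{equation*}
for convex Lipschitz $F$, and the reverse inequality for concave Lipschitz $F$. The function $u\mapsto u^p$ is an increasing limit of nonnegative Lipschitz functions, which can be taken concave if $0<p<1$ and convex otherwise. So the corresponding inequality holds for it too. Since $0<\E[\Lambda^p]<\infty$, we obtain one of the two bounds, and exchanging $Y$ and $Y'$ gives the other. For $p>0$, let $R$ increase to $Q$.
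\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Interior}]
Since $\E[M_D(B)]=\sigma(B)\in(0,\infty)$, only finiteness for $p>1$ needs proof. The integer $k=\lceil p\rceil$ then satisfies $k<2p\leq4/\gamma^2$. On $B$, the covariance of $D_\epsilon$ is at most $-\ln|z-w|+C$. By Fatou's lemma and the inequality of arithmetic and geometric means,
\begin{equation*}
    \E[M_D(B)^k]\leq C_B\int_{B^k}\prod_{i<j}|z_i-z_j|^{-\gamma^2}\,d\mathbf{z}\leq\frac{C_B}{k}\sum_{i=1}^k\int_{B^k}\prod_{j\neq i}|z_i-z_j|^{-k\gamma^2/2}\,d\mathbf{z}.
\end{equation*}
Each of the last integrals is finite, because $k\gamma^2/2<2$.
\end{proof}

\end{document}
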